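# A short proof of Oguiso's Shioda–Tate formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Oguiso's theorem on the finite generation and the rank of the Mordell–Weil group of an abelian fibered variety. It uses no intersection theory, no heights, no Chow trace, and no finiteness theorem for Weil divisors modulo Cartier divisors. A short supplement removes the hypotheses of rational singularities and equidimensionality, and shows that the hypothesis on $h^1(\mathcal O)$ is necessary.

## 1. Introduction

Throughout, $\varphi\colon X\to Y$ is a surjective morphism of normal complex projective varieties. Its generic fibre $A$ is an abelian variety of positive dimension over $K=\mathbf C(Y)$. The Mordell–Weil group of $\varphi$ is $A(K)$.

We write $\operatorname{NS}A=\operatorname{Pic}A/\operatorname{Pic}^0A$ for the group of line bundles on $A$ defined over $K$, modulo algebraic equivalence. The rank of an abelian group $G$ is the dimension of $G_{\mathbf Q}=G\otimes\mathbf Q$.

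The image of the non-smooth locus of $\varphi$ is a proper closed subset $Z\subset Y$. Its divisorial part is the discriminant divisor $\Delta$. For a prime divisor $P\subset Y$, let $m_P$ be the number of prime divisors of $X$ that map onto $P$.

**Theorem A** (Oguiso [Og, Theorem 1.1]). *Assume that*

1. *$X$ is $\mathbf Q$-factorial with rational singularities;*
2. *$Y$ is $\mathbf Q$-factorial with rational singularities;*
3. *no prime divisor of $X$ has image of codimension at least $2$ in $Y$;*
4. *$h^1(X,\mathcal O_X)=h^1(Y,\mathcal O_Y)$.*

*Then $A(K)$ is finitely generated, and*
$$\operatorname{rank}A(K)=\rho(X)-\rho(Y)-\operatorname{rank}\operatorname{NS}A-\sum_{P\subset\Delta}(m_P-1).$$
*In particular, $\operatorname{rank}A(K)\le\rho(X)-2$.*

### Previous work

The formula for surfaces is due to Shioda [Sh] and Tate [Ta]. Hindry, Pacheco and Wazir [HPW, §2] treated flat fibrations of smooth projective varieties. They use the Lang–Néron theorem and a negative semidefinite pairing on vertical divisors.

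Oguiso's proof of Theorem A has two substantial steps.

- For finite generation, he shows that $\operatorname{Pic}X$ has finite index in the Weil divisor class group. This rests on a finiteness result quoted from Kawamata [Kaw, proof of Lemma 1.1].
- For the rank, he cuts $Y$ down to a curve and $X$ down to a surface by general very ample divisors. He then applies Zariski's lemma on the intersection form of a fibre.

The shortest related arguments that I know are the following two.

Kahn [Ka1] proves the Lang–Néron theorem over any ground field. He spreads $A$ out to an abelian scheme over a smooth open base, and uses the Chow trace and the Néron–Severi theorem for non-proper varieties. The rank formula in [Ka1] involves the Picard numbers of these open varieties. To reach Theorem A from it, one must still account for the boundary and for the singularities. The expanded version [Ka2] derives formulas of Shioda–Tate type; my description of the method is based on [Ka1].

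Lichtenbaum, Ramachandran and Suzuki [LRS, Proposition 2.1 and Corollary 2.2] treat smooth surfaces over finite fields. They avoid intersection theory by comparing two localization sequences and passing to a limit over open subsets of the base. They point to similar ideas of Hindry–Pacheco and Kahn in [Ka2, §§3.2–3.3].

### What is new

The contribution is a shorter proof of Theorem A, singularities included, from fewer ingredients.

- **Kawamata's finiteness result is not needed, and we do not reprove it.** The varieties $Y$, $X$ and a resolution $X'$ of $X$ have the same $H^1(\mathcal O)$, hence the same $\operatorname{Pic}^0$. This one observation gives both finite generation and the term $\rho(X)-\rho(Y)$. Weil and Cartier divisors then have to be compared only over $\mathbf Q$, where they agree by hypothesis.
- **The hyperplane sections and Zariski's lemma are not needed.** They are replaced by the fact that a rational function on $A$ without zeros or poles lies in $K$. This is the idea behind the localization arguments above. We apply it directly in the function field, which requires no smoothness of $X$ or $Y$, no flatness and no limit.

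The individual tools are classical. The use of a resolution with $R^1\pi_*\mathcal O=0$ to obtain finiteness goes back at least to Kawamata. The equality $\operatorname{Pic}^0Y=\operatorname{Pic}^0X$ and the final isogeny argument also occur in [Og]. No result of the papers discussed above is used in our proofs.

Rational singularities and hypothesis (3) each enter the proof at a single point. Modifying those two points gives the following statement, for which I make no claim of priority.

**Theorem B.** *Assume only that $X$ and $Y$ are $\mathbf Q$-factorial. The number $e$ of prime divisors of $X$ whose image has codimension at least $2$ is finite. If $h^1(\mathcal O_X)=h^1(\mathcal O_Y)$, then $A(K)$ is finitely generated and*
$$\operatorname{rank}A(K)=\rho(X)-\rho(Y)-\operatorname{rank}\operatorname{NS}A-\sum_{P\subset\Delta}(m_P-1)-e.$$
*Otherwise $A(K)$ has infinite rank.*

### Standard facts

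Besides basic scheme theory and a resolution of $X$, which already appears in the definition of rational singularities, the proof of Theorem A uses two textbook facts.

**(E)** For a complex projective variety $W$, the exponential sequence and GAGA [Se] give an exact sequence, functorial in $W$,
$$H^1(W,\mathbf Z)\to H^1(W,\mathcal O_W)\xrightarrow{\ \exp\ }\operatorname{Pic}W\to H^2(W,\mathbf Z).$$
The outer groups are finitely generated, and the image of $\exp$ is $\operatorname{Pic}^0W$. Thus $\operatorname{NS}W=\operatorname{Pic}W/\operatorname{Pic}^0W$ is finitely generated. Its rank is $\rho(W)$.

**(I)** The dual abelian variety $\hat A$ satisfies $\hat A(K)=\operatorname{Pic}^0A$. There are $K$-isogenies $\lambda\colon A\to\hat A$ and $\mu\colon\hat A\to A$ such that $\lambda\mu$ is multiplication by a positive integer [Mi, §§8–10]. Thus $\lambda\colon A(K)\to\operatorname{Pic}^0A$ has finite kernel and torsion cokernel.

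## 2. Proof of Theorem A

**Step 1: $\operatorname{Pic}A$ is finitely generated.** Let $\pi\colon X'\to X$ be a projective resolution that is an isomorphism over the regular locus. This locus contains $A$, so $A$ is also the generic fibre of $X'\to Y$.

Since $X$ and $Y$ are normal and $H^0(A,\mathcal O_A)=K$, we have $\pi_*\mathcal O_{X'}=\mathcal O_X$ and $\varphi_*\mathcal O_X=\mathcal O_Y$. By the projection formula and the Leray sequence, pullback gives inclusions
$$\operatorname{Pic}Y\subset\operatorname{Pic}X\subset\operatorname{Pic}X',\qquad H^1(\mathcal O_Y)\subset H^1(\mathcal O_X)\subset H^1(\mathcal O_{X'}).$$
The last two are equalities, by (4) and by $R^1\pi_*\mathcal O_{X'}=0$ respectively. Applying $\exp$, we get
$$\operatorname{Pic}^0Y=\operatorname{Pic}^0X=\operatorname{Pic}^0X'.$$

The restriction $\operatorname{Pic}X'\to\operatorname{Pic}A$ is surjective, because the closure of a divisor of $A$ is Cartier on the smooth variety $X'$. It kills $\operatorname{Pic}Y$, which contains $\operatorname{Pic}^0X'$. So $\operatorname{Pic}A$ is a quotient of $\operatorname{NS}X'$ and is finitely generated.

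We also get $\operatorname{Pic}X/\operatorname{Pic}Y=\operatorname{NS}X/\operatorname{NS}Y$, a group of rank $\rho(X)-\rho(Y)$.

**Step 2: the rank of $\operatorname{Pic}A$.** Let $V$ be the space of vertical $\mathbf Q$-divisors on $X$, meaning those whose support does not dominate $Y$. Since $X$ and $Y$ are $\mathbf Q$-factorial, all their $\mathbf Q$-divisors are $\mathbf Q$-Cartier. Taking classes and restricting to $A$ therefore gives a complex
$$0\to V/\varphi^*\operatorname{Div}(Y)_{\mathbf Q}\to(\operatorname{Pic}X/\operatorname{Pic}Y)_{\mathbf Q}\to(\operatorname{Pic}A)_{\mathbf Q}\to0.\tag{$*$}$$

We check that it is exact. The varieties $X$ and $A$ have the same function field, and restricting a divisor to $A$ simply deletes its vertical part. Below, $n$ is a positive integer and $g\in\mathbf C(X)^\times$.

- *On the right.* A divisor on $A$ is the restriction of its closure.
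- *In the middle.* If $nD|_A=\operatorname{div}_Ag$, then $nD-\operatorname{div}_Xg$ is vertical.
- *On the left.* Suppose that $D$ is vertical and $nD=\varphi^*B+\operatorname{div}_Xg$, with $B$ Cartier on $Y$. Then $\operatorname{div}_Ag=0$, so $g\in H^0(A,\mathcal O_A)^\times=K^\times$. Hence $nD=\varphi^*(B+\operatorname{div}_Yg)$.

By (3), every vertical prime divisor maps onto a prime divisor of $Y$, so $V=\bigoplus_P\mathbf Q^{m_P}$. The divisor $\varphi^*P$ has support $\varphi^{-1}(P)\neq\emptyset$, so it is a nonzero vector in the summand indexed by $P$. In particular $m_P\ge1$.

If $P\not\subset\Delta$, the fibre over the generic point of $P$ is smooth. It is connected because $\varphi_*\mathcal O_X=\mathcal O_Y$. Hence it is irreducible, and $m_P=1$. Taking dimensions in $(*)$ now gives
$$\operatorname{rank}\operatorname{Pic}A=\rho(X)-\rho(Y)-\sum_{P\subset\Delta}(m_P-1).$$

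**Step 3: conclusion.** By Step 1, the subgroup $\operatorname{Pic}^0A\subset\operatorname{Pic}A$ is finitely generated. By (I), so is $A(K)$, and
$$\operatorname{rank}A(K)=\operatorname{rank}\operatorname{Pic}^0A=\operatorname{rank}\operatorname{Pic}A-\operatorname{rank}\operatorname{NS}A.$$
Together with Step 2, this is the formula.

Finally, $Y$ is not a point: otherwise $X=A$ and $h^1(\mathcal O_X)=\dim A>0$, contrary to (4). Ample classes therefore give $\rho(Y)\ge1$ and $\operatorname{rank}\operatorname{NS}A\ge1$. Hence $\operatorname{rank}A(K)\le\rho(X)-2$. $\square$

## 3. Proof of Theorem B

This section is not needed for Theorem A. For a resolution, the following lemma is essentially one direction of the criterion of Park and Popa for finiteness of the $\mathbf Q$-factoriality defect [PP, §4].

**Lemma.** *Let $f\colon S\to T$ be a morphism of complex projective varieties with $f_*\mathcal O_S=\mathcal O_T$. If $h^1(\mathcal O_S)\neq h^1(\mathcal O_T)$, then $\operatorname{Pic}S/\operatorname{Pic}T$ has infinite rank.*

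*Proof.* As in Step 1, pullback is injective on $\operatorname{Pic}$ and on $H^1(\mathcal O)$. By (E), the group $G=\operatorname{Pic}^0S/\operatorname{Pic}^0T$ is the quotient of the nonzero complex vector space $H^1(\mathcal O_S)/H^1(\mathcal O_T)$ by the image of the finitely generated group $H^1(S,\mathbf Z)$. So $G$ has infinite rank. The kernel of $G\to\operatorname{Pic}S/\operatorname{Pic}T$ is a subgroup of $\operatorname{NS}T$, and so has finite rank. $\square$

Now assume only that $X$ and $Y$ are $\mathbf Q$-factorial. The sequence $(*)$ is still exact, since its proof used no other part of (1)–(4).

**Removing equidimensionality.** Over $Y\setminus Z$, all fibres have dimension $\dim X-\dim Y$. A prime divisor of $X$ whose image has codimension at least $2$ must therefore be a component of $\varphi^{-1}(Z)$. Hence $e$ is finite.

Let $V_0\subset V$ be the span of these $e$ divisors, so that $V/V_0=\bigoplus_P\mathbf Q^{m_P}$. Since $\varphi$ is surjective, some component of $\varphi^*P$ maps onto $P$. So the image of $\varphi^*P$ in $V/V_0$ is a nonzero vector in the summand indexed by $P$. It follows that $V_0\cap\varphi^*\operatorname{Div}(Y)_{\mathbf Q}=0$. As before, $m_P=1$ for $P\not\subset\Delta$. The first term of $(*)$ thus has dimension
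$$e+\sum_{P\subset\Delta}(m_P-1).$$

**Removing rational singularities.** They were used only to obtain $h^1(\mathcal O_{X'})=h^1(\mathcal O_X)$. Let $D$ be a divisor on $X'$, and choose $n\ge1$ such that $n\pi_*D$ is Cartier. Then $nD-\pi^*(n\pi_*D)$ is supported on the finitely many exceptional prime divisors of $\pi$. So $\operatorname{Pic}X'/\operatorname{Pic}X$ has finite rank, and the Lemma gives the required equality.

**Conclusion.** If $h^1(\mathcal O_X)=h^1(\mathcal O_Y)$, Steps 1–3 now apply with the new dimension count. They give finite generation and the stated formula.

Otherwise $\operatorname{Pic}X/\operatorname{Pic}Y$ has infinite rank by the Lemma, and so does $\operatorname{Pic}A$ by $(*)$. The Néron–Severi group of an abelian variety has finite rank [Mi, §12]. Hence $\operatorname{Pic}^0A$ has infinite rank, and by (I) so does $A(K)$. $\square$

## References

[HPW] M. Hindry, A. Pacheco and R. Wazir, *Fibrations et conjecture de Tate*, J. Number Theory 112 (2005); arXiv:math/0311417.

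[Ka1] B. Kahn, *Démonstration géométrique du théorème de Lang–Néron*, arXiv:math/0703063.

[Ka2] B. Kahn, *Démonstration géométrique du théorème de Lang–Néron et formules de Shioda–Tate*, in Motives and Algebraic Cycles, Fields Inst. Commun. 56, Amer. Math. Soc., 2009.

[Kaw] Y. Kawamata, *Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces*, Ann. of Math. 127 (1988), 93–163.

[LRS] S. Lichtenbaum, N. Ramachandran and T. Suzuki, *The conjectures of Artin–Tate and Birch–Swinnerton-Dyer*, Épijournal Géom. Algébrique 6 (2022), Article 7; arXiv:2101.10222.

[Mi] J. S. Milne, *Abelian varieties*, in Arithmetic Geometry (G. Cornell and J. H. Silverman, eds.), Springer, 1986, 103–150.

[Og] K. Oguiso, *Shioda–Tate formula for an abelian fibered variety and applications*, J. Korean Math. Soc. 46 (2009); arXiv:math/0703245.

[PP] S. G. Park and M. Popa, *Q-factoriality and Hodge–Du Bois theory*, arXiv:2508.17748.

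[Se] J.-P. Serre, *Géométrie algébrique et géométrie analytique*, Ann. Inst. Fourier 6 (1956), 1–42.

[Sh] T. Shioda, *On elliptic modular surfaces*, J. Math. Soc. Japan 24 (1972), 20–59.

[Ta] J. Tate, *On the conjectures of Birch and Swinnerton-Dyer and a geometric analog*, Séminaire Bourbaki, exposé 306, 1966.
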